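\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\para}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ }
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Stab}{\mathrm{Stab}}
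\newcommand{\GL}{\widetilde{\mathrm{GL}}{}_2^+(\RR)}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stability manifolds of twisted elliptic surfaces]{Fourier-Mukai transforms and stability manifolds \\ of twisted elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a simply connected elliptic surface $X$ of Kodaira dimension one with integral fibers, twisted by a Brauer class $\beta$, we study all numerical Bridgeland stability conditions. We show that those of global dimension less than three are geometric and form a contractible open set. This set is preserved by every Fourier-Mukai transform, and it contains the stability condition attached to any polarisation and $B$-field. When the fiber index of $(X,\beta)$ is at least $162$, or is at least $2$ and the Jacobian of $X$ is very general, we show that there are no other stability conditions. The entire stability manifold is then connected and contractible.
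\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fourier-Mukai transforms have long been used to compare moduli of stable sheaves on elliptic surfaces \cite{Bri98,FMNT}. In \cite{LLM}, Liu, Lo and Martinez followed slope stability itself through the transform of a Weierstra{\ss} surface, and arrived at a limit of Bridgeland stability conditions in the fiber direction. Later works computed the transforms of particular Bridgeland stability conditions \cite{Lo,LM,Yos26}. The problem behind this line of work is to describe the stability manifold of an elliptic surface together with the action of derived equivalences on it.

In this article, we solve this problem for elliptic surfaces of Kodaira dimension one over $\PP^1$ that are sufficiently twisted. For all twists, including the trivial one, we solve it for the stability conditions of global dimension less than three.

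Few stability manifolds of surfaces are known in full, and for threefolds they can be disconnected \cite{Nor}. The geometric stability conditions on a surface form a contractible set \cite{Rek}, so the difficulty lies in the others. In non-negative Kodaira dimension there are two established ways to control these. The first uses the action of $\mathrm{Pic}^0$. It handles surfaces with finite Albanese morphism \cite{FLZ} and, by recent work of Dutta-Vilches, Weierstra{\ss} surfaces over a curve of positive genus \cite{DV}. The second uses the triviality of the canonical bundle. It handles twisted K3 surfaces without spherical objects \cite{HMS}, and underlies the work on other K3 surfaces \cite{Bri08,BB,FLL,Ouc}. A surface of Kodaira dimension one that is simply connected has neither feature.

Let $p\colon X\to \PP^1$ be a smooth complex projective surface fibered in integral curves of arithmetic genus one, with $e=\chi(\OO_X)\geq 3$. Let $\beta\in\Br(X)$, and let $\Stab(X,\beta)$ be the space of numerical stability conditions with the support property on $D^b(X,\beta)$. Recall that the global dimension \cite{IQ} of $\sigma=(Z,\Pc)$ is
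\[
 \gldim\sigma=\sup\{\psi-\phi : \Hom(\Pc(\phi),\Pc(\psi))\neq 0\}.
\]
We write $\Stab_{<3}(X,\beta)$ for the locus where it is less than $3$. We define the \emph{fiber index} $n(X,\beta)$ to be the greatest common divisor of the integers $\chi(E,V)$, where $E,V\in D^b(X,\beta)$ and $V$ is supported on a fiber. The following theorem collects what we prove.

\begin{thm}[Theorems \ref{thm:char}, \ref{thm:contractible} and \ref{thm:all}, and Proposition \ref{prop:examples}]\label{thm:intro}
Let $(X,\beta)$ be as above.
\begin{enumerate}
\item Every point of $\Stab_{<3}(X,\beta)$ is geometric. This locus is the largest open set of geometric stability conditions that stay geometric under all relative Fourier-Mukai transforms. It contains the Arcara-Bertram stability condition $\sigma_{\omega,B}$ for every ample $\omega$ and every $B$.
\item $\Stab_{<3}(X,\beta)$ is contractible.
\item Suppose that $n(X,\beta)\geq 54e/(e-2)$, or that $n(X,\beta)\geq 2$ and the Jacobian of $X$ is very general. Then $\Stab(X,\beta)=\Stab_{<3}(X,\beta)$. In particular, every stability condition on $D^b(X,\beta)$ is geometric, and $\Stab(X,\beta)$ is connected and contractible.
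\item Every Weierstra{\ss} surface over $\PP^1$ with $e\geq 3$ is the Jacobian of pairs $(X,\beta)$ of arbitrarily large fiber index.
\end{enumerate}
\end{thm}

Note that $54e/(e-2)\leq 162$. Some hypothesis is needed in (3), because an untwisted Weierstra{\ss} surface carries non-geometric stability conditions. For that surface we obtain (1) and (2), but we do not determine the whole stability manifold; see \ref{para:open}.

The article is organised as follows. Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:Mukai} we prove a version of Mukai's lemma that needs only a $2$-form which is nonzero on the support of the object being destabilised (Lemma \ref{lem:Mukai}). It shows that, for an arbitrary stability condition, a stable sheaf on a fiber can only be destabilised in the presence of a rigid object. In Section \ref{sec:rigid} we use Fourier-Mukai transforms to turn a rigid object into a negative rational curve, whose degree is bounded by an inequality of Miyaoka. In Section \ref{sec:flow} we move a stability condition towards the fiber direction and estimate its global dimension on the way. Section \ref{sec:main} proves parts (1) to (3) of Theorem \ref{thm:intro}. Section \ref{sec:examples} proves part (4) and returns to the volume section of \cite{LLM}.

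Several ideas come from earlier work. The plan of excluding rigid objects and then applying Mukai's lemma \cite{Muk} is that of Huybrechts-Macr\`i-Stellari \cite{HMS} for K3 categories. Global dimension was used to contract a space of stability conditions on $\PP^2$ in \cite{FLLQ}. Our use of canonical sections in Proposition \ref{prop:small} resembles that of Kawatani-Okawa \cite{KO}. The inequality in Definition \ref{def:monotone} is an infinitesimal form of the Bayer property of \cite{Li}, and quadratic forms of this kind appear in Y.~Liu's work on products \cite{YLiu}.

\section{Preliminaries}\label{sec:prelim}

\para{Our elliptic fibration}\label{para:setup}
Throughout, $p\colon X\to\PP^1$ is a smooth complex projective surface whose fibers are integral curves of arithmetic genus one, and $e=\chi(\OO_X)\geq 3$. We do not assume there is a section. Write $f$ for the fiber class and $K$ for the canonical bundle. Then $X$ is simply connected, and
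\[
 K\cong p^*\OO(k) \text{ with } k=e-2>0,\qquad K^2=0,\qquad c_2(X)=12e.
\]
The Jacobian of $X$ is a Weierstra{\ss} surface in the sense of \cite{LLM}, with the same $e$. See \cite{FM} for these facts.

\para{Twisted sheaves}\label{para:twisted}
We fix $\beta\in\Br(X)$, possibly trivial. Sheaves on $X$ are $\beta$-twisted unless the context says otherwise. The category $\Coh(X,\beta)$ has homological dimension two, and $D^b(X,\beta)$ has Serre functor $-\otimes K[2]$.

Choose $B_0\in H^2(X,\QQ)$ lifting $\beta$. The twisted Chern character $\ch_{B_0}(E)$ of \cite[Section 1]{HS} is the Chern character of a topological K-theory class. We set
\[
 \ch(E)=\exp(-B_0)\,\ch_{B_0}(E)\in\QQ\oplus\NS(X)_\QQ\oplus\QQ .
\]
Riemann-Roch holds for both characters, and $\ch$ identifies the right-hand side with $\Lambda_\QQ$, where $\Lambda$ is the numerical Grothendieck group. If $E$ and $F$ are torsion sheaves, then $\ch_1(E)$ is the support cycle of $E$ and
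\begin{equation}\label{eq:RR}
 \chi(E,F)=-\ch_1(E)\cdot\ch_1(F).
\end{equation}

Let $I\subset\Lambda_\RR$ be the plane of classes $(0,af,b)$. Define $N\colon\Lambda_\RR\to I$ by
\[
 N[E]=[E]-[E(-f)],\qquad\text{i.e.}\qquad N(r,c,s)=(0,rf,f\cdot c).
\]
Then $N$ is surjective and vanishes on $I$. If $\iota\colon F\to X$ is a fiber, then $N[E]=[\iota_*\iota^*E]$. All functors are derived.

\para{Point-like objects}
We call an object \emph{point-like} if it is a skyscraper sheaf $\OO_x$, or is $\iota_*V$ for a stable bundle $V$ on a smooth fiber. (The class $\beta$ is trivial on any curve.) A point-like object $G$ is simple, satisfies $G\otimes K\cong G$, and has $\chi(G,G)=0$. Hence $\dim\Ext^1(G,G)=2$.

\para{Fourier-Mukai transforms}\label{para:FM}
Let $V$ be a stable bundle on a smooth fiber. Let $Y\to\PP^1$ be the moduli space of stable sheaves on the fibers of $p$ having the class of $\iota_*V$; it is projective \cite{Yos06}. A universal sheaf, twisted by some $\gamma\in\Br(Y)$, gives a \emph{relative Fourier-Mukai transform}
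\[
 \Phi\colon D^b(Y,\gamma)\to D^b(X,\beta).
\]
\'Etale locally on $\PP^1$ the fibration $p$ has a section and $\beta$ is trivial. There $Y$ is isomorphic to $X$, and $\Phi$ is one of the equivalences of \cite{Bri98}, \cite[Chapter 6]{FMNT}. Hence $Y$ is as in \ref{para:setup} with the same $e$, and $\Phi$ is an equivalence preserving the objects supported on any given fiber. (Compare \cite{DP}.) The surfaces $X$ and $Y$ have the same Jacobian. Indeed, by Atiyah's classification the Jacobian of the generic fiber of $X$ acts transitively on the generic fiber of $Y$, and the stabiliser is the kernel of multiplication by the rank of $V$.

\para{Stability conditions}\label{para:stab}
A stability condition $\sigma=(Z,\Pc)$ is always numerical and has the support property: for some norm on $\Lambda_\RR$, we have $\|E\|\leq |Z(E)|$ for all semistable $E$. The map $\sigma\mapsto Z$ is a local homeomorphism \cite{Bri07}, and stability of a fixed object is an open condition. We use the following form of the deformation theorem.

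\begin{thm}[{\cite[Theorem 1.2]{Bay}, \cite[Proposition A.5]{BMS}}]\label{thm:deform}
Let $Q$ be a quadratic form on $\Lambda_\RR$ that is negative definite on $\ker Z$ and non-negative on $\sigma$-semistable objects. Let $P$ be the component containing $Z$ of the set of central charges on whose kernel $Q$ is negative definite. Then an open neighbourhood of $\sigma$ is a covering space of $P$, and $Q$ is non-negative on the semistable objects of every point of this neighbourhood.
\end{thm}

The function $\gldim$ is continuous and is preserved by exact equivalences. Thus $\Stab_{<3}(X,\beta)$ is open and is preserved by equivalences. It is also preserved by $\GL$, which relabels phases by homeomorphisms of $\RR$ commuting with $\phi\mapsto\phi+1$.

\para{The stability conditions $\sigma_{\omega,B}$}\label{para:AB}
For $\omega,B\in\NS(X)_\RR$ with $\omega$ ample, put $\ch^B=\exp(-B)\ch$ and
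\[
 Z_{\omega,B}=-\ch_2^B+\tfrac{\omega^2}{2}\ch_0+i\,\omega\cdot\ch_1^B .
\]
Tilting $\Coh(X,\beta)$ at the slope $\omega\cdot B$ gives a continuous family of stability conditions $\sigma_{\omega,B}$ with these central charges. All skyscraper sheaves are stable of phase $1$ \cite{AB}, \cite[Theorem 6.10]{MS}. Suppose $\omega,B$ are rational, and an object $E$ of the heart is $\sigma_{\lambda\omega,B}$-semistable for all $\lambda\gg0$. Then, by \cite[Lemma 6.18]{MS}, one of the following holds:
\begin{itemize}
\item $E$ is a torsion sheaf;
\item $E$ is a slope semistable torsion-free sheaf;
\item $H^{-1}(E)$ is a slope semistable torsion-free sheaf and $H^0(E)$ has finite length.
\end{itemize}
The proofs of these statements rest on the Hodge index theorem and Bogomolov's inequality, and apply unchanged to twisted sheaves, as in \cite[Section 3]{HMS}. Bogomolov's inequality for twisted sheaves follows by pulling back to a finite cover on which $\beta$ vanishes.

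We call $\sigma$ \emph{geometric} if every $\OO_x$ is $\sigma$-stable. The next two lemmas are standard (cf.\ \cite[Section 10]{Bri08} and \cite{Muk}). We include the proofs since our sheaves are twisted.

\begin{lem}\label{lem:geometric}
For a geometric stability condition, all $\OO_x$ have the same phase. This phase and the central charge determine the stability condition.
\end{lem}

\begin{proof}
Some stable factor $E$ of a nonzero locally free sheaf has a cohomology sheaf $H^j(E)$ of positive rank. By semicontinuity, $\Hom(E,\OO_x[-j])\neq0$ for all $x$. With Serre duality this gives $\phi(E)<\phi(\OO_x)-j<\phi(E)+2$. The phases $\phi(\OO_x)$ are congruent modulo $2$, so they are equal.

Now take two geometric stability conditions with the same $Z$ and the same $\phi(\OO_x)$, which we may assume is $1$. If $E\in\Pc(0,1]$ is stable and is not a skyscraper sheaf, then $\Hom(E,\OO_x[j])=0$ for all $x$ and all $j\neq0,1$. Hence both hearts lie in $\langle\Coh(X,\beta)[1],\Coh(X,\beta)\rangle$. They are therefore tilts at torsion pairs $(\mathcal T,\mathcal F)$ and $(\mathcal T',\mathcal F')$ \cite[Lemma 1.1.2]{Pol}. For $0\neq E\in\mathcal T\cap\mathcal F'$, both $Z(E)$ and $-Z(E)$ would have phase in $(0,1]$. So $\mathcal T\cap\mathcal F'=0$, which gives $\mathcal T\subseteq\mathcal T'$. By symmetry the hearts agree.
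\end{proof}

An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item The cohomology sheaves of a rigid object are rigid.
\item Let $0\to E'\to E\to E''\to0$ be an exact sequence of sheaves with $\Hom(E',E'')=0$ and $\Hom(E',E''\otimes K)=0$. If $E$ is rigid, then so is $E'$.
\item A nonzero rigid torsion sheaf $E$ has $\ch_1(E)^2<0$. In particular, no nonzero object supported on a fiber is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The spectral sequence $E_2^{a,b}=\bigoplus_j\Ext^a(H^jE,H^{j+b}E)\Rightarrow\Ext^{a+b}(E,E)$ lives in the columns $0\leq a\leq2$, so $E_2^{1,0}$ survives.

(2) In the spectral sequence of the filtration, the group $\Ext^1(E',E')\oplus\Ext^1(E'',E'')$ receives a differential only from $\Hom(E',E'')$, and maps only to $\Ext^2(E'',E')\cong\Hom(E',E''\otimes K)^*$. So it survives.

(3) By \eqref{eq:RR} we have $-\ch_1(E)^2=\chi(E,E)\geq\dim\Hom(E,E)>0$. The last claim follows from (1), since the fibers are integral.
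\end{proof}

\section{Destabilising a point-like object}\label{sec:Mukai}

In this section, $\sigma$ is an arbitrary point of $\Stab(X,\beta)$. The usual proof of Mukai's lemma needs the vanishing of a group $\Ext^2(B,A)\cong\Hom(A,B\otimes K)^*$, over which we have no control. We use a symplectic form on $\Ext^1(G,G)$ instead.

\begin{lem}\label{lem:Mukai}
Let $G$ be point-like, and let $A\xrightarrow{a}G\xrightarrow{b}B\to A[1]$ be an exact triangle with $\Hom(A,B)=0$. Then $A$ or $B$ is rigid.
\end{lem}

\begin{proof}
Choose $s\in H^0(X,K)$ with no zero on the support of $G$. For any objects $E,F$ and classes $\xi\in\Ext^1(E,F)$, $\eta\in\Ext^1(F,E)$, put
\[
 \langle\xi,\eta\rangle=s\cdot\tr(\eta\xi)\in H^2(X,K)=\CC .
\]
The trace is graded cyclic, so this form is alternating on $\Ext^1(G,G)$. The cone of $s\colon E\to E\otimes K$ is supported away from $G$, so $s$ induces an isomorphism $\Ext^1(G,E)\cong\Ext^1(G,E\otimes K)$. By Serre duality, the pairing between $\Ext^1(E,G)$ and $\Ext^1(G,E)$ is therefore perfect for every $E$.

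Suppose $0\neq\xi\in\Ext^1(A,A)$. Since $\Hom(A,B)=0$, we have $a\xi\neq0$. Hence there is $\eta\in\Ext^1(G,A)$ with $s\cdot\tr(\eta a\xi)\neq0$, and in particular $\eta a\neq0$. Repeating this with $\eta a$ in place of $\xi$, we find $\eta'\in\Ext^1(G,A)$ such that
\[
 \langle a\eta,a\eta'\rangle=s\cdot\tr(a\eta'a\eta)=s\cdot\tr(\eta'a\eta a)\neq0 .
\]
Thus $a\eta$ and $a\eta'$ span the two-dimensional space $\Ext^1(G,G)$.

Suppose also that $0\neq\xi'\in\Ext^1(B,B)$. Then $\xi'b\neq0$, again because $\Hom(A,B)=0$. So there is $\theta\in\Ext^1(B,G)$ with $s\cdot\tr(\theta\xi'b)\neq0$, and $b\theta\neq0$ by cyclicity. Repeating this with $b\theta$ in place of $\xi'$ gives $\theta'\in\Ext^1(B,G)$ with $\langle\theta b,\theta'b\rangle\neq0$. But $ba=0$, so $\theta'b$ is orthogonal to $a\eta$ and $a\eta'$, and hence to all of $\Ext^1(G,G)$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:triangle}
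If a point-like object $G$ is not $\sigma$-stable, then there is an exact triangle $A\to G\to B\to A[1]$ with $A,B\neq0$, with $\Hom(A,B)=0$, and with $\phi^-(A)\geq\phi^+(B)$.
\end{lem}

\begin{proof}
If $G$ is not semistable, let $A$ be its first Harder-Narasimhan factor. If $G\in\Pc(\phi)$, choose a stable subobject $S$ in $\Pc(\phi)$, and let $A$ be the largest subobject all of whose stable factors are $S$. Then $\Hom(S,G/A)=0$, so $\Hom(A,G/A)=0$. If $A=G$, then $G\twoheadrightarrow S\hookrightarrow G$ is a nonzero endomorphism that is not invertible. This is impossible, as $G$ is simple.
\end{proof}

These two lemmas give the following.

\begin{cor}\label{cor:norigid}
If $D^b(X,\beta)$ has no nonzero rigid object, then every point-like object is stable for every stability condition.
\end{cor}

A bound on the global dimension has the same effect, whether or not rigid objects exist.

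\begin{prop}\label{prop:small}
If $\gldim\sigma<3$, then every point-like object is $\sigma$-stable.
\end{prop}

\begin{proof}
Suppose a point-like object $G$, supported on the fiber $F$, is not stable. Take $A\xrightarrow{a}G\to B$ as in Lemma \ref{lem:triangle}. By Serre duality and the bound on $\gldim\sigma$,
\[
 \Hom(A\otimes K^{-1}[1],B)\cong\Hom(B,A[3])^*=0 .
\]
Two sections of $K$ without common zeros give an exact sequence $0\to K^{-1}\to\OO_X^{\oplus2}\to K\to0$. Tensoring it with $A$ and using $\Hom(A,B)=0$, we obtain $\Hom(A\otimes K,B)=0$.

Let $F'\neq F$ be a fiber, and choose $s\in H^0(K)$ with divisor $kF'$. Then $s$ is invertible on $G$. The composite $A\otimes K\to G\otimes K\xrightarrow{s^{-1}}G$ becomes zero in $B$, so it equals $a\psi$ for some $\psi\colon A\otimes K\to A$. Now $a(\psi s-\mathrm{id}_A)=0$ and $\Hom(A,B[-1])=0$, so $\psi s=\mathrm{id}_A$. As $s$ vanishes on $F'$, the derived restriction of $A$ to $F'$ is zero.

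Thus $A$, and hence $B$, is supported on $F$. One of them is rigid by Lemma \ref{lem:Mukai}, contradicting Lemma \ref{lem:rigid}(3).
\end{proof}

\section{Rigid objects vs rational multisections}\label{sec:rigid}

In this section we find conditions under which Corollary \ref{cor:norigid} applies.

\begin{prop}\label{prop:curve}
Suppose $D^b(X,\beta)$ has a nonzero rigid object. Then $X$, or one of the surfaces $Y$ in \ref{para:FM}, contains a possibly singular rational curve $C$ with $C^2<0$. Its degree $d=C\cdot f$ is a positive multiple of $n(X,\beta)$.
\end{prop}

\begin{proof}
\emph{Step 1.} We first produce a nonzero rigid torsion sheaf. By Lemma \ref{lem:rigid}(1) there is a rigid sheaf $E\neq0$. Its torsion subsheaf is rigid by Lemma \ref{lem:rigid}(2), so we are done unless $E$ is torsion-free.

In that case, let $E'\subseteq E$ be the saturated subsheaf that restricts to the maximal destabilising subsheaf on the generic fiber. Since $K$ is trivial on the generic fiber and $E/E'$ is torsion-free, Lemma \ref{lem:rigid}(2) shows that $E'$ is rigid. The restriction of $E'$ to a general fiber is semistable. Let $V$ be one of its stable factors, and take $\Phi\colon D^b(Y,\gamma)\to D^b(X,\beta)$ as in \ref{para:FM}.

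For general $y\in Y$ we have $\Phi(\OO_y)=\iota_*V_y$, where $V_y$ is stable of the same slope as $\iota^*E'$ and is not one of its stable factors. So
\[
 \mathrm{R}\Hom(\OO_y,\Phi^{-1}E')\cong\mathrm{R}\Hom(V_y,\iota^*E')[-1]=0 .
\]
Hence the cohomology sheaves of $\Phi^{-1}E'$ are torsion. They are rigid by Lemma \ref{lem:rigid}(1). The transform $\Phi$ preserves the fiber index. Replacing $(X,\beta)$ by $(Y,\gamma)$, we may therefore assume there is a rigid torsion sheaf $T\neq0$ on $X$.

\emph{Step 2.} By Lemma \ref{lem:rigid}(3), some irreducible curve $C$ in the support of $T$ has $C^2<0$. It is not a fiber, so $d=C\cdot f>0$. Let $\nu\colon\widetilde C\to X$ be its normalisation. An endomorphism of $T$ acts on the nonzero bundle $\widetilde T$ obtained from the ordinary pullback of $T$ to $\widetilde C$ by removing torsion. Taking the trace gives a morphism of untwisted sheaves
\[
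 \sEnd(T)\to\nu_*\OO_{\widetilde C}.
\]
It sends the identity to the rank of $\widetilde T$, so its cokernel has finite length. Its kernel has support of dimension at most one. It is therefore surjective on $H^1$. Since $H^1(\sEnd(T))\subseteq\Ext^1(T,T)=0$, the curve $\widetilde C$ is rational.

Finally, pair a twisted line bundle on $\widetilde C$ with one on a smooth fiber. By \eqref{eq:RR} their Euler form on $X$ is $-d$, so $n(X,\beta)$ divides $d$.
\end{proof}

We bound $d$ using two known results.

\begin{thm}[Miyaoka {\cite[Theorem 1.3(i)]{Miy}}]\label{thm:Miyaoka}
Let $C$ be an irreducible curve of geometric genus $g$ on a smooth complex projective surface of non-negative Kodaira dimension. Then for every $a\in[0,1]$,
\[
 \tfrac{a^2}{2}\,(C^2+3K\cdot C-6g+6)-2a\,(K\cdot C-3g+3)+3c_2-K^2\geq0 .
\]
\end{thm}

\begin{thm}[Ulmer \cite{Ulm}]\label{thm:Ulmer}
On a very general complex Weierstra{\ss} surface over $\PP^1$ with $e\geq3$, the only rational curves are the zero section and the singular fibers.
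\end{thm}

\begin{prop}\label{prop:norigid}
Suppose that $n(X,\beta)\geq54e/(e-2)$, or that $n(X,\beta)\geq2$ and the Jacobian $J$ of $X$ is very general. Then $D^b(X,\beta)$ has no nonzero rigid object.
\end{prop}

\begin{proof}
Otherwise, let $C\subset Y$ and $d\geq n(X,\beta)$ be given by Proposition \ref{prop:curve}, where possibly $Y=X$. Theorem \ref{thm:Miyaoka} with $g=0$, $C^2\leq-1$ and $a=\frac23$ gives
\[
 \tfrac29(3K_Y\cdot C+5)-\tfrac43(K_Y\cdot C+3)+36e\geq0 .
\]
Hence $(e-2)d=K_Y\cdot C<54e$, which settles the first case.

In the second case $J$ has $12e$ nodal fibers. Let $U\subset\PP^1$ be the complement of their images. Sending $y\in Y_t$ to the divisor class $d\,y-C_t$ defines a finite \'etale map $Y_U\to J_U$. The image of $C_U$ is a horizontal rational curve, so it is the zero section by Theorem \ref{thm:Ulmer}. Thus $C_U$ is a connected component of the preimage of the zero section, which is a torsor under $J_U[d]$. Monodromy acts on a fiber of this torsor by affine maps, whose linear parts give the monodromy of $J_U[d]$.

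By a theorem of Moishezon \cite{Moi}, we can choose loops $\gamma_1,\dots,\gamma_{12e}$ around the singular fibers whose monodromies on the first homology of a fiber are alternately
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
These matrices have no common nonzero fixed vector modulo $d$. So $\gamma_{2j-1}$ and $\gamma_{2j}$ have at most one common fixed point in $C_t$. A local monodromy moving $m$ points contributes at least $m/2$ to the ramification. The normalisation of $C$ is therefore a degree $d$ cover of $\PP^1$ with total ramification at least $3e(d-1)>2d-2$. This contradicts the rationality of $C$.
\end{proof}

\section{Moving towards the fiber direction}\label{sec:flow}

Adding a multiple of $f$ to the polarisation changes the central charge by the rule
\begin{equation}\label{eq:shift}
 Z_{\omega+tf,B}=Z_{\omega,B}-it\,Z_{\omega,B}\circ N .
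\end{equation}
The right-hand side makes sense for any central charge. In this section we lift this motion to $\Stab(X,\beta)$.

\begin{defn}\label{def:monotone}
For $\sigma=(Z,\Pc)$, put $Q_\sigma(v)=\Im\bigl(Z(Nv)\,\overline{Z(v)}\bigr)$. We say $\sigma$ is \emph{monotone} if $Q_\sigma(E)\geq0$ for every $\sigma$-semistable object $E$.
\end{defn}

For objects of a fixed phase the inequality is linear, so it is enough to check it on stable objects. We have two sources of monotone stability conditions.

\begin{lem}\label{lem:restriction}
Suppose all point-like objects are $\sigma$-stable, and let $\iota\colon F\to X$ be a smooth fiber.
\begin{enumerate}
\item For a stable bundle $V$ on $F$ we have $\phi(\OO_x)-1<\phi(\iota_*V)<\phi(\OO_x)$. In particular $Z|_I\colon I\to\CC$ is an isomorphism.
\item For $E\neq0$ we have $\iota_*\iota^*E\in\Pc[\phi^-(E),\phi^+(E)+1]$. In particular $\sigma$ is monotone.
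\end{enumerate}
\end{lem}

\begin{proof}
For $x\in F$, both $\Hom(\iota_*V,\OO_x)$ and $\Hom(\OO_x,\iota_*V[1])$ are nonzero. This proves (1). It follows that $\phi(\iota_*V)$ is a strictly increasing function of the slope of $V$.

Since $F$ is an elliptic curve, $\iota^*E$ is a direct sum of shifts $W$ of semistable sheaves, and each $\iota_*W$ is $\sigma$-semistable. We have $\iota^!E\cong\iota^*E[-1]$. By adjunction, both $\Hom(E,\iota_*W)$ and $\Hom(\iota_*W[-1],E)$ are nonzero. So $\phi^-(E)\leq\phi(\iota_*W)\leq\phi^+(E)+1$. For semistable $E$ this puts $Z(NE)/Z(E)$ in the closed upper half plane, which proves (2).
\end{proof}

\begin{lem}\label{lem:ABmonotone}
Every $\sigma_{\omega,B}$ is monotone.
\end{lem}

\begin{proof}
By openness of stability we may assume $\omega$ and $B$ are rational. Write $\ch^B=(r,c,s)$ and $u=\omega\cdot f$. Then $Z_{\omega,B}\circ N=-f\cdot c+iur$, and so
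\[
 Q_{\sigma_{\omega,B}}=q+\tfrac12u\,\omega^2r^2,\qquad\text{where } q=(f\cdot c)(\omega\cdot c)-urs .
\]
The class $uc-(f\cdot c)\omega$ is orthogonal to $f$, so its square is at most zero. This gives $q\geq\frac u2(c^2-2rs)$.

We show that $q(E)\geq0$ if $E$ lies in the heart and is $\sigma_{\lambda\omega,B}$-semistable for some $\lambda\geq1$. As in the proof of \cite[Theorem 3.5]{BMS}, we use induction on $\omega\cdot c$. Suppose first that $E$ stays semistable as $\lambda\to\infty$, which is automatic when $\omega\cdot c=0$. Then $E$ is of one of the three types in \ref{para:AB}. For a torsion sheaf, $q\geq0$ because $c$ is effective. For the other two types, $c^2-2rs\geq0$ by Bogomolov's inequality.

Otherwise $E$ is strictly semistable for some $\lambda$. Its stable factors have smaller $\omega\cdot c$, so their classes $v_j$ satisfy $q(v_j)\geq0$. For any $j,l$ there is $\mu>0$ with $v_j-\mu v_l\in\ker Z_{\lambda\omega,B}$, and $q\leq0$ on this kernel. So the bilinear form of $q$ is non-negative on $(v_j,v_l)$, and $q(E)\geq0$.
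\end{proof}

Let $\Lc$ be the open convex cone of $\RR$-linear maps $L\colon\CC\to\CC$ with $\Im(L(z)\bar z)<0$ for all $z\neq0$. Multiplication by $-w$ lies in $\Lc$ when $\Im w>0$.

\begin{prop}\label{prop:flow}
Let $\sigma=(Z,\Pc)$ be monotone. There is a continuous family $\sigma_L$, for $L\in\Lc$, with central charges $Z_L=Z+L\circ Z\circ N$, such that $\sigma_{sL}\to\sigma$ as $s\to0^+$. It has the following properties.
\begin{enumerate}
\item If $E$ is $\sigma_L$-semistable and $z=Z(NE)$, then $Q_{\sigma_L}(E)\geq-\Im(L(z)\bar z)$. In particular $\sigma_L$ is monotone.
\item A point-like object that is stable for $\sigma$, or for one $\sigma_L$, is stable for all $\sigma_L$, with constant phase.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ range over a compact convex subset of $\Lc$. Choose $c_0,c_1>0$ such that $\Im(L(z)\bar z)\leq-c_0|z|^2$ and $|L(z)|^2\leq c_1|z|^2$ on this set. For $0<\varepsilon\leq c_0/c_1$, consider
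\[
 Q^\varepsilon(v)=Q_\sigma(v)+\varepsilon\bigl(|Z(v)|^2-\|v\|^2\bigr),
\]
with the norm of \ref{para:stab}. This form is non-negative on $\sigma$-semistable objects. Suppose $Z_{sL}(v)=0$ with $0\leq s\leq1$, and put $z=Z(Nv)$. Then $Z(v)=-sL(z)$, so
\[
 Q^\varepsilon(v)=s\,\Im(L(z)\bar z)+\varepsilon s^2|L(z)|^2-\varepsilon\|v\|^2\leq-\varepsilon\|v\|^2 .
\]
By Theorem \ref{thm:deform}, the convex family of central charges $Z_{sL}$ lifts to a family through $\sigma$ whose semistable objects satisfy $Q^\varepsilon\geq0$. Lifts are unique, so they do not depend on $\varepsilon$ or on the compact set. Letting $\varepsilon\to0$ shows that $Q_\sigma\geq0$ on $\sigma_L$-semistable objects. Since $N^2=0$ we have $Q_{\sigma_L}=Q_\sigma-\Im(L(z)\bar z)$, and (1) follows.

For (2), let $G$ be such an object. The set of $L\in\Lc$ for which $G$ is stable is open and non-empty. Let $L\in\Lc$ be in its closure, so that $G$ is $\sigma_L$-semistable. Let $E_j$ be its stable factors and put $z_j=Z(NE_j)$. By (1) we have $\Im\bigl(z_j\overline{Z(G)}\bigr)\geq0$, with equality only if $z_j=0$. As $\sum z_j=Z(NG)=0$, all $z_j$ vanish. Hence the central charges of the $E_j$ do not depend on $L$, and the $E_j$ stay stable of equal phase near $L$. Since $G$ is stable at some nearby point, there is only one factor. So the set is closed, and it is all of $\Lc$.
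\end{proof}

\begin{prop}\label{prop:gldim}
If $\sigma$ is geometric and monotone, then $\gldim\sigma_L<3$ for every $L\in\Lc$.
\end{prop}

\begin{proof}
All $\sigma_L$ are geometric and monotone by Proposition \ref{prop:flow}. Write $L=L'-it$ with $L'\in\Lc$ and $t>0$. Then $\sigma_L=(\sigma_{L'})_{-it}$ by Lemma \ref{lem:geometric}, so it is enough to treat $L=-it$.

\emph{Step 1.} For $x\in\RR$, let $\tau_x=\sigma_{x-it}$, which has central charge $Z_x=Z+(x-it)Z\circ N$. Recall that $K=\OO_X(kf)$. We have $Z_0(E\otimes K)=Z_k(E)$, so Lemma \ref{lem:geometric} shows that $-\otimes K$ takes $\tau_k$ to $\tau_0$. Let $E$ be $\tau_0$-semistable of phase $\phi$, and put $h(x)=\phi^+_{\tau_x}(E)$. Then $h(0)=\phi$ and $h(k)=\phi^+_{\tau_0}(E\otimes K)$. If $E'$ is $\tau_0$-semistable and $\Hom(E,E')\neq0$, then $\Hom(E',E\otimes K[2])\neq0$. Therefore
\begin{equation}\label{eq:gldim}
 \gldim\tau_0\leq2+\sup_E\bigl(h(k)-h(0)\bigr).
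\end{equation}

Let $A$ be the first Harder-Narasimhan factor of $E$ for $\tau_x$. For $x\in[0,k]$ the mass of $E$ is bounded and the support property holds uniformly, so $A$ has finitely many possible classes. Thus $h$ is continuous and piecewise analytic, and outside a finite set
\[
 \pi h'(x)=\Im\zeta,\qquad\text{where }\zeta=Z(NA)/Z_x(A).
\]
By Proposition \ref{prop:flow}(1),
\begin{equation}\label{eq:disc}
 \Im\zeta\geq t|\zeta|^2 .
\end{equation}
So $0\leq\pi h'\leq1/t$, and $\gldim\sigma_{-it}\leq2+k/(\pi t)$. This is less than $3$ for large $t$. By Propositions \ref{prop:small} and \ref{prop:flow}(2), all point-like objects are then stable for every $\sigma_L$, with phases independent of $L$.

\emph{Step 2.} Now let $t>0$ be arbitrary. The function $y=\phi+1-h$ is non-increasing, with $y(0)=1$. Consider an $x\geq0$ with $y(x)>0$, and let $B$ be the cone of $A\to E$. For a smooth fiber $\iota$, the phases of an object $\iota_*W$ are the same for all $\tau_x$, by Step 1. Lemma \ref{lem:restriction}(2) gives three bounds:
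\begin{itemize}
\item $\iota_*\iota^*E$ has phases at most $\phi+1$, using $\tau_0$;
\item $\iota_*\iota^*B[-1]$ has phases less than $h(x)$, using $\tau_x$;
\item $\iota_*\iota^*A$ has phases at least $h(x)$, using $\tau_x$.
\end{itemize}
From the triangle $B[-1]\to A\to E$, the phases of $\iota_*\iota^*A$ lie in $[h(x),\phi+1]$. Hence $\zeta=0$ or $0\leq\arg\zeta\leq\pi y$. For $\zeta\neq0$, \eqref{eq:disc} gives
\[
 \Im\zeta\leq\sin^2(\arg\zeta)/t\leq\pi^2y^2/t .
\]
So $(1/y)'\leq\pi/t$ for as long as $y>0$. It follows that $y(k)\geq t/(t+\pi k)$. By \eqref{eq:gldim},
\[
 \gldim\sigma_{-it}\leq3-\frac{t}{t+\pi k}<3. \qedhere
\]
\end{proof}

\section{Contractibility of the stability manifold}\label{sec:main}

\begin{thm}\label{thm:char}
For $\sigma\in\Stab(X,\beta)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\gldim\sigma<3$.
\item[(b)] Every $\tau$ in some neighbourhood of $\sigma$ is geometric, and so is $\Phi^{-1}\tau$ for every relative Fourier-Mukai transform $\Phi$.
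\item[(c)] For every $\tau$ in some neighbourhood of $\sigma$, all point-like objects are $\tau$-stable.
\end{itemize}
These conditions hold for every $\sigma_{\omega,B}$.
\end{thm}

\begin{proof}
Condition (a) is open and is preserved by equivalences, so it implies (b) by Proposition \ref{prop:small}. Condition (b) implies (c) by \ref{para:FM}.

Assume (c). For small $t>0$, let $\tau$ be the stability condition near $\sigma$ with central charge $Z+itZ\circ N$. It is geometric, and it is monotone by Lemma \ref{lem:restriction}. By Lemma \ref{lem:geometric} we have $\sigma=\tau_{-it}$, so (a) follows from Proposition \ref{prop:gldim}.

Finally, choose $t>0$ such that $\omega-tf$ is ample. By \eqref{eq:shift} and Lemmas \ref{lem:ABmonotone} and \ref{lem:geometric}, we have $\sigma_{\omega,B}=(\sigma_{\omega-tf,B})_{-it}$. Proposition \ref{prop:gldim} applies again.
\end{proof}

Let $\mathbb A$ be the complex affine space of central charges satisfying $Z(0,af,b)=-b+ia$. The group $\RR$ acts freely on $\mathbb A$ by the translations $Z\mapsto Z-itZ\circ N$; note that $Z\circ N$ is the same for all $Z\in\mathbb A$.

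\begin{thm}\label{thm:contractible}
There is an open subset $\Omega\subseteq\mathbb A$, meeting every $\RR$-orbit in a non-empty interval that is unbounded above, such that
\[
 \Stab_{<3}(X,\beta)\cong\GL\times\Omega .
\]
In particular, $\Stab_{<3}(X,\beta)$ is contractible.
\end{thm}

\begin{proof}
Let $\sigma\in\Stab_{<3}(X,\beta)$. By Proposition \ref{prop:small} and Lemma \ref{lem:restriction}(1), a unique element of $\GL$ takes $\sigma$ to a stability condition with $Z\in\mathbb A$ and $\phi(\OO_x)=1$. This element depends continuously on $\sigma$. By Lemma \ref{lem:geometric}, the central charge identifies the normalised points of $\Stab_{<3}(X,\beta)$ with an open subset $\Omega\subseteq\mathbb A$. By Lemma \ref{lem:restriction}(2) and Proposition \ref{prop:gldim},
\begin{equation}\label{eq:cone}
 Z\in\Omega\text{ and }L\in\Lc\quad\Longrightarrow\quad Z+L\circ Z\circ N\in\Omega .
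\end{equation}
In particular $\Omega$ is preserved by the translations with $t>0$.

We show that every orbit meets $\Omega$. Let $Z\in\mathbb A$. On $\ker N=\{(0,c,s):f\cdot c=0\}$, we can write $Z=-s+(B+i\omega)\cdot c$ with $B,\omega\in\NS(X)_\RR$, and then $(B+i\omega)\cdot f=i$. Adding a multiple of $f$ to $\omega$ changes neither formula. Since $\omega\cdot f=1$ and the fibers are integral, we may thus assume that $\omega$ is ample. Then $Z_{\omega,B}\in\Omega$ by Theorem \ref{thm:char}. The difference $Z-Z_{\omega,B}$ vanishes on $\ker N$, so it equals $L_0\circ Z\circ N$ for some $\RR$-linear $L_0\colon\CC\to\CC$. For $t\gg0$ we have $L_0-it\in\Lc$, and $Z-itZ\circ N\in\Omega$ by \eqref{eq:cone}.

The projection from $\Omega$ to the affine space $\mathbb A/\RR$ is now surjective, has local sections, and has convex fibers. A partition of unity gives a global section, onto which $\Omega$ retracts linearly along the fibers. So $\Omega$ is contractible, as is $\GL$.
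\end{proof}

\begin{thm}\label{thm:all}
Suppose that $n(X,\beta)\geq54e/(e-2)$, or that $n(X,\beta)\geq2$ and the Jacobian of $X$ is very general. Then $\Stab(X,\beta)=\Stab_{<3}(X,\beta)$. Every stability condition on $D^b(X,\beta)$ is geometric, and $\Stab(X,\beta)$ is connected and contractible.
\end{thm}

\begin{proof}
By Proposition \ref{prop:norigid} and Corollary \ref{cor:norigid}, every stability condition satisfies Theorem \ref{thm:char}(c). Now apply Theorems \ref{thm:char} and \ref{thm:contractible}.
\end{proof}

The action of Fourier-Mukai transforms can now be read off from their action on cohomology.

\begin{cor}\label{cor:Gepner}
Let $\Psi\colon D^b(X,\beta)\to D^b(X',\beta')$ be an equivalence, where both surfaces are as in \ref{para:setup}. Let $\sigma=(Z,\Pc)$ and $\sigma'=(Z',\Pc')$ be stability conditions of global dimension less than $3$ on the source and the target. If $Z'\circ\Psi=T\circ Z$ for some $T\in\mathrm{GL}_2^+(\RR)$, then $\Psi\sigma$ and $\sigma'$ lie in the same $\GL$-orbit. In particular, $E$ is $\sigma$-(semi)stable if and only if $\Psi E$ is $\sigma'$-(semi)stable. Under the hypotheses of Theorem \ref{thm:all}, the bound on the global dimension is automatic.
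\end{cor}

\begin{proof}
Acting on $\Psi\sigma$ by $\GL$, we can arrange that it has the same central charge and the same phase of skyscraper sheaves as $\sigma'$. Both are geometric by Proposition \ref{prop:small}, so they agree by Lemma \ref{lem:geometric}.
\end{proof}

\section{Examples and the volume section}\label{sec:examples}

\begin{prop}\label{prop:examples}
Let $J\to\PP^1$ be a Weierstra{\ss} surface with $e\geq3$, and let $\ell$ be a prime. There is a pair $(X,\beta)$ such that $X$ has Jacobian $J$ and $\ell$ divides $n(X,\beta)$.
\end{prop}

\begin{proof}
The Tate-Shafarevich group of $J$ is $\Br(J)\cong(\QQ/\ZZ)^{b_2-\rho}$, where $b_2-\rho\geq2(e-1)$ \cite{FM,DP}. Let $X$ be the surface given by an element of order $\ell$. It is as in \ref{para:setup}, and $\ell$ divides $D\cdot f$ for every $D\in\NS(X)$.

The image of $\NS(X)$ in $H^2(X,\ZZ/\ell)$ has codimension at least two. So there is $w\in H^2(X,\ZZ)$ with $w\cdot f\equiv0\pmod\ell$ and $w\notin\NS(X)+\ell H^2(X,\ZZ)$. Let $\beta$ be the Brauer class of $B_0=w/\ell$.

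Let $E\in D^b(X,\beta)$ and write $\ch_{B_0}(E)=(r,c,*)$, with $c\in H^2(X,\ZZ)$. Then $\ell c-rw\in\NS(X)$ by \ref{para:twisted}, which forces $\ell\mid r$. So $c-(r/\ell)w\in\NS(X)$, and hence $\ell\mid c\cdot f$. If $V$ is supported on a fiber, then $\ch_{B_0}(V)=(0,af,b)$ with $a,b\in\ZZ$. Therefore $\chi(E,V)=rb-a\,c\cdot f$ is divisible by $\ell$.
\end{proof}

Theorem \ref{thm:all} applies to these pairs for every $J$ when $\ell\geq163$, and for every $\ell$ when $J$ is very general.

\para{Comparison with the volume section}
Let $X$ be a Weierstra{\ss} surface with section $\Theta$, let $\beta=0$, and let $\Phi$ be the Poincar\'e transform. In the notation of \cite{LLM}, let $\omega=u(\Theta+mf)+vf$ lie on the volume section $\omega^2=2(\alpha+m-e)$. Put $B=\frac e2f$ and $\omega'=\lambda(\Theta+(\alpha+m)f)$, where $\lambda>0$ is chosen so that $\omega'^2/2=v/u+m-e$. The formula for $Z_{\omega,0}(\Phi E[1])$ in \cite[Section 2]{LLM} then reads
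\[
 Z_{\omega,0}(\Phi E[1])=-\lambda^{-1}\,\Im Z_{\omega',B}(E)+iu\,\Re Z_{\omega',B}(E).
\]
By Theorem \ref{thm:char} and Corollary \ref{cor:Gepner}, $\Phi[1]$ matches the semistable objects of $\sigma_{\omega',B}$ and $\sigma_{\omega,0}$ at every point of the volume section. As $v\to\infty$, the first tends to the large volume limit and the second to the $Z^l$-stability of \cite{LLM}. This case of Corollary \ref{cor:Gepner} is known from \cite{Lo,LM}.

\para{The untwisted Weierstra{\ss} surface}\label{para:open}
On this surface $\OO_X$ and $\OO_\Theta$ are rigid, and the negative rational curve $\Theta$ gives rise to non-geometric stability conditions \cite{TX}. So $\Stab_{<3}(X)$ is a proper subset of $\Stab(X)$. By Section \ref{sec:Mukai} and Theorem \ref{thm:char}, every point outside it is a limit of stability conditions for which some point-like object has a destabilising triangle with a rigid term. Whether all of $\Stab(X)$ is connected or contractible in this case remains open.

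\end{document}
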